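# Exact tests of complementarity with uncalibrated two-qubit gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose quantum circuits that reach the extreme cases of interferometric complementarity exactly, using two-qubit gates with unknown coherent errors. Cruz and Fernández-Rossier found that the biases of the cross-resonance gate keep their which-path circuits from showing full particlelike and wavelike statistics, and asked whether this can be overcome. Composite sequences cancel such errors only to finite order. First, we show that a fixed heralded circuit with one extra qubit turns the biased gate into an exact controlled-$Z$ gate, with no knowledge of the biases. Next, we give a shorter circuit for an exact which-path detector of tunable sensitivity. It uses four qubits and 14 biased gates, and succeeds with probability at least $1/4-7\epsilon^2$ for biases of size $\epsilon$. We then prove that exactness is impossible without an extra qubit, without a herald, or when the errors include arbitrary rotations of both qubits. Without a herald, infidelity $\delta$ requires $\Theta(\log(1/\delta))$ gates. Single-qubit gates and measurements are taken as ideal, and all results are analytical.

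## I. Introduction

Complementarity limits what can be learned about the path of an object that also displays interference. In Bohr's original, strong form [1], certainty about the path excludes fringes altogether, and perfect fringes exclude any knowledge of the path. The intermediate cases were quantified by Wootters and Zurek [2], and later summarized in the duality relation [3,4]

$$\mathcal V^2+\mathcal D^2\le 1 \tag{1}$$

between the visibility $\mathcal V$ and the distinguishability $\mathcal D$. If the path is recorded coherently, a different readout of the detector erases the record and recovers the fringes [5].

These effects have been tested repeatedly on superconducting processors [6–10]. Cruz and Fernández-Rossier [11] resolved small systematic departures from the extreme cases. They traced them to a five-parameter bias of the cross-resonance CNOT [12], and showed with series expansions and numerics that this bias obstructs the strong form of complementarity in their circuits. They left open whether the obstruction is particular to that implementation.

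If an entangling gate is known exactly, it can be compiled into a perfect CNOT [13,14], and this approach is used in practice with characterized gates [15]. For unknown errors the standard remedy is a composite sequence [16]. The most general one we know is due to Calderon-Vargas and Kestner [17]. With ideal single-qubit gates, it cancels any systematic error to first order using 120 entangling gates, and reaches higher orders by nesting. Recent universal single-qubit sequences are likewise of finite order [18].

Heralding has also been used against coherent errors. It can flag pulse errors through auxiliary levels [19] and remove first-order errors of Rydberg gates [20]. In optical entanglement schemes, using a channel twice cancels an unknown asymmetry [21,22]. In particular, Campbell and Benjamin [22] obtain a perfect parity projection in this way, but they rely on perfect two-qubit gates inside each node. Finally, Trillo, Dive and Navascués [23] invert an unknown qubit evolution exactly by means of a heralded commutator. We borrow both the double use and the commutator.

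Here, every two-qubit gate is biased, none is characterized, and different links have unrelated biases. We show that the bias can nevertheless be removed to all orders by a circuit of fixed length. To our knowledge, this is the first exact entangling gate under these conditions. We also show that the obstruction of Ref. [11] holds for every protocol on two qubits, so that three qubits are necessary and sufficient.

Section II fixes the gate model and the test. Section III constructs the exact circuits, section IV proves the limitations, and section V discusses the scope of the results.

## II. Which-path circuits with biased gates

### A. The gate model

Up to known single-qubit gates, the biased CNOT of Ref. [11] is

$$G=|0\rangle\langle0|\otimes u_0+|1\rangle\langle1|\otimes u_1, \tag{2}$$

where $u_c=\exp(-i\frac\pi4\,\mathbf h_c\cdot\boldsymbol\sigma)$ and

$$\mathbf h_c=\big(\beta_3+(-1)^c,\ \beta_1+(-1)^c\beta_4,\ \beta_2+(-1)^c\beta_5\big). \tag{3}$$

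Our circuits work for arbitrary $u_0,u_1\in SU(2)$, which also covers an error in the $ZX$ angle.

It is convenient to apply $e^{i\pi Z/4}$ to the target before the gate, and $iZe^{-i\pi Z/4}e^{i\pi X/4}$ after it. The bias-free blocks then become

$$\bar u_0=iZ,\qquad \bar u_1=iX. \tag{4}$$

We work in this frame and measure the bias by $\epsilon=\max\|u_c-\bar u_c\|$, maximized over $c$ and over the links in use. For Eq. (3), $\epsilon$ is at most $\frac\pi4\max_c|\mathbf h_c-\bar{\mathbf h}_c|$, where $\bar{\mathbf h}_c$ is the bias-free vector.

A $ZI$ error would give the two blocks different determinants. It is removed by replacing the bare gate with the echoed pair $(X\otimes\mathbb 1)G(X\otimes H)G$. The new blocks $u_1Hu_0$ and $u_0Hu_1$ have equal determinants. At zero bias they are $(X\pm Y)/\sqrt2$, which is again a CNOT up to single-qubit gates. At twice the gate count, our constructions therefore cover every coherent error that commutes with $Z$ on the control.

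### B. Protocols and the strong test

A *protocol* starts from a product state and applies biased gates, single-qubit gates and single-qubit projective measurements. A reset is a measurement followed by a rotation. Each step may depend on earlier outcomes, but not otherwise on the biases, which are constant during one attempt. The protocol ends by accepting or rejecting, and we call this flag the *herald*.

The output is the state of an interferometer qubit $\mathrm q_i$ and a detector qubit $\mathrm q_d$. We may suppose that all other qubits are measured at the end. Each of the countably many finite *records* of outcomes then defines an unnormalized output vector $|\psi\rangle$.

The ideal detector of Ref. [11] maps each path $|x\rangle$ to $|x\rangle|\delta_x\rangle$, with

$$|\delta_0\rangle=|+\rangle,\qquad |\delta_1\rangle=\frac{|0\rangle+e^{i\alpha}|1\rangle}{\sqrt2}. \tag{5}$$

The interferometer phase $R_\phi=\mathrm{diag}(1,e^{i\phi})$ commutes with this map, so we may place it just before readout.

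We say that a state passes the *strong test* if one readout basis of $\mathrm q_d$ identifies the path with certainty, and another gives conditional fringes of unit visibility. Such a state is maximally entangled, as we now check.

Certainty confines the state to the span of $|0\rangle|d_0\rangle$ and $|1\rangle|d_1\rangle$, with $d_0\perp d_1$. Let $\rho_{xy}$ be its matrix elements there. Unit visibility for an eraser outcome $f$ requires

$$|\rho_{01}|^2=\rho_{00}\rho_{11},\qquad \rho_{00}|\langle f|d_0\rangle|^2=\rho_{11}|\langle f|d_1\rangle|^2 .$$

The first condition makes the state pure. Summing the second over $f$ gives $\rho_{00}=\rho_{11}$. Because the state is pure, every accepted record that occurs must produce this same state.

## III. Exact circuits

### A. Building blocks on one link

Each block below is described by its Kraus operator for the accepted outcome.

*Write.* With the data on the control, reset the target to $|0\rangle$, apply $G$, and accept the outcome $|+\rangle$ on the control. The data move to the target through

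$$W=\frac1{\sqrt2}\sum_c u_c|0\rangle\langle c| . \tag{6}$$

*Extract.* With the data on the target, reset the control to $|+\rangle$, apply $G$, and accept $|0\rangle$ on the target. The data move to the control through

$$E=\frac1{\sqrt2}\sum_c |c\rangle\langle0|u_c . \tag{7}$$

*Merge.* If the control is not reset, the same operations act as

$$|c\rangle|\xi\rangle\mapsto\langle0|u_c|\xi\rangle\,|c\rangle=\sqrt2\,\langle c|E|\xi\rangle\,|c\rangle. \tag{8}$$

*Commutator.* With the data on the target, reset the control to $|+\rangle$, apply $G$, flip the control, apply $G$ again, and accept $|-\rangle$ on the control. The target undergoes

$$Q=\tfrac12(u_0u_1-u_1u_0). \tag{9}$$

Writing $u_c=s_c+i\,\mathbf n_c\cdot\boldsymbol\sigma$ gives $Q=-i(\mathbf n_0\times\mathbf n_1)\cdot\boldsymbol\sigma$, which anticommutes with both $\mathbf n_c\cdot\boldsymbol\sigma$. With $\mu=\det Q=|\mathbf n_0\times\mathbf n_1|^2$, we obtain the rewinding identity of Ref. [23]:

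$$u_cQu_c=Q,\qquad Qu_cQ=-\mu\,u_c^{-1}. \tag{10}$$

These blocks combine into an exact memory. Consider the four-gate round trip $L=EQW$ from the control back to itself. By Eq. (10), its two diagonal entries are equal:

$$\langle c|L|c\rangle=\tfrac12\langle0|u_cQu_c|0\rangle=\tfrac12\langle0|Q|0\rangle .$$

Hence $ZLZ$ is the adjugate of $L$, and

$$LZLZ=ZLZL=\ell\,\mathbb 1,\qquad \ell=\det L=\mu\det W\det E. \tag{11}$$

Define the seven-gate *store* operation $S=QWZLZ$. Equation (11) gives

$$ES=\ell\,\mathbb 1,\qquad (ZLZEQ)\,W=\ell\,\mathbb 1. \tag{12}$$

Thus a stored qubit is recovered without distortion, and the write operation can be undone. Moreover, by Eq. (8), merging with a stored qubit is an exact comparison:

$$|y\rangle\otimes S|x\rangle\mapsto\sqrt2\,\ell\,\delta_{xy}\,|x\rangle . \tag{13}$$

At zero bias, $W=E=i\mathbb 1/\sqrt2$ and $Q=-iY$, so $\mu=1$ and $\ell=1/4$. In general, $Q$ is within $2\epsilon$ of a unitary, while $\sqrt2W$ and $\sqrt2E$ are within $\sqrt2\epsilon$ of one. Therefore $\ell\ne0$ whenever $\epsilon<1/2$. Since $\ell$ is analytic in the biases, it is also nonzero for almost all larger biases.

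### B. An exact controlled-$Z$ gate on three qubits

Let $\mathrm q_i$ be the control of two links, one to $\mathrm q_d$ and one to a memory qubit $\mathrm q_m$. Primes denote quantities of the memory link.

*A fixed circuit with 74 biased gates acts on $\mathrm q_i$ and $\mathrm q_d$, when accepted, as*

$$K=-2\sqrt2\,\mu^3\ell^3\ell'^{\,4}\;\mathrm{CZ}, \tag{14}$$

*for all values of the biases of both links.*

Both sides of Eq. (14) are continuous in the biases, so we may assume $\ell\neq0$. By linearity, it suffices to follow an input $|x\rangle|\xi\rangle$.

We begin by storing $\mathrm q_i$, so that $\mathrm q_m$ holds $S'|x\rangle$ and $\mathrm q_i$ is free. Put $A=u_0^{-1}W$. The following round is performed three times.

1. Apply $u_0$ to $\mathrm q_d$, by running $G$ with $\mathrm q_i$ in $|0\rangle$. Then apply $ZLZEQ$. By Eq. (12), the detector data arrive on $\mathrm q_i$ as $\ell A^{-1}|\xi\rangle$.

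2. Reset $\mathrm q_d$ to $|0\rangle$, apply $G$, and apply $H$ to $\mathrm q_i$. The state of these two qubits is $\ell\sum_y|y\rangle\otimes WZ^yA^{-1}|\xi\rangle$.

3. Merge $\mathrm q_i$ with $\mathrm q_m$. By Eq. (13), this selects $y=x$ with a factor $\sqrt2\,\ell'$. Store $\mathrm q_i$ again.

4. Apply $Qu_0Q=-\mu u_0^{-1}$ to $\mathrm q_d$, followed by the phase gate $R_{\pi/3}$.

A round uses $8+1+8+5=22$ gates. It returns the memory to $S'|x\rangle$ and multiplies the detector state by

$$-\sqrt2\,\mu\ell\ell'\,M_x,\qquad M_x=R_{\pi/3}\,AZ^xA^{-1}. \tag{15}$$

The matrix $A$ is unknown, but it is upper triangular, because $A|0\rangle=|0\rangle/\sqrt2$. Consequently, $M_1$ is upper triangular with diagonal entries $1$ and $-e^{i\pi/3}$. These are distinct cube roots of unity, so $M_1$ is diagonalizable and its cube is the identity, whatever its off-diagonal entry. Since $M_0=R_{\pi/3}$, we have

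$$M_0^3=Z,\qquad M_1^3=\mathbb 1. \tag{16}$$

After the third round we apply $Z$ to $\mathrm q_d$, which makes its total transformation $Z^x$. We then extract the memory, using $E'S'=\ell'\mathbb 1$. Collecting the factors gives Eq. (14), with $7+3\times22+1=74$ gates.

The acceptance probability is positive for $\epsilon<1/2$ and for almost all other biases. Applied to $|+\rangle|+\rangle$, the circuit therefore passes the strong test.

At zero bias this probability is only $2^{-25}$, so the circuit settles what is possible rather than what is practical. Appendix C shows that, with more qubits and an advance preparation stage, an exact CZ can succeed with probability as close to one as desired for small biases. For testing complementarity there is a much cheaper route.

### C. An exact which-path detector with 14 gates

Add an ancilla $\mathrm q_a$ and consider the chain

$$\mathrm q_i\rightarrow\mathrm q_a\leftarrow\mathrm q_d\rightarrow\mathrm q_m ,$$

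where arrows point from control to target. From left to right, the links have blocks $u_c$, $v_c$ and $u'_c$.

*For every $\alpha$, a circuit with 14 biased gates implements, when accepted, exactly the map $|x\rangle\mapsto|x\rangle|\delta_x\rangle$ of Eq. (5). For $\epsilon^2\le1/8$, its acceptance probability obeys*

$$P\ge\tfrac14(1-4\epsilon^2)^3(1-8\epsilon^2)^2\ge\tfrac14-7\epsilon^2. \tag{17}$$

The idea is to show the detector a known path first. Its distorted response is stored, and later cancels the distortion in the actual experiment.

We need a *parity block*. Reset $\mathrm q_a$ to $|0\rangle$, apply the gates from $\mathrm q_i$ and from $\mathrm q_d$, and measure $\mathrm q_a$. An outcome $s$ multiplies $|x\rangle|y\rangle$ by $k_{xy}=\langle s|v_yu_x|0\rangle$. Now flip $\mathrm q_i$ and $\mathrm q_d$, repeat the procedure, and flip them back. If the outcome is again $s$, the total factor depends only on the parity of $x$ and $y$:

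$$p_s=k_{00}k_{11}\quad(x=y),\qquad r_s=k_{01}k_{10}\quad(x\ne y). \tag{18}$$

Suppose that $\mathrm q_d$ enters the block in $|+\rangle$ and is followed by $H$. The result is

$$|x\rangle\mapsto|x\rangle\sum_y(-1)^{xy}m_y|y\rangle,\qquad m_y=\frac{p_s+(-1)^yr_s}{2}. \tag{19}$$

All the bias of the first two links is now contained in the ratio $m_0/m_1$. With $\chi=\alpha/4$, the circuit is as follows.

1. Prepare $\mathrm q_m$ in $|1\rangle$ and apply $Q'$.

2. Prepare $\mathrm q_i$ in $|0\rangle$ and perform Eq. (19). This leaves $\mathrm q_d$ in $\sum_z m_z|z\rangle$.

3. Apply $G'$. Rotate $\mathrm q_d$ by $e^{-i\chi X}$ and measure it, keeping either outcome $t$. Apply $Q'$ to $\mathrm q_m$.

4. Prepare $\mathrm q_i$ in the desired interferometer state and perform Eq. (19). Accept only the value of $s$ found in step 2.

5. Merge $\mathrm q_d$ with $\mathrm q_m$.

The steps use $2+4+3+4+1=14$ gates. After step 3, the memory holds

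$$\sum_z w_zm_z\,Q'u'_zQ'|1\rangle=-\mu'\sum_z w_zm_z\,u_z'^{-1}|1\rangle,$$

where $w_z=\langle t|e^{-i\chi X}|z\rangle$.

The element $\langle0|u'_yu_z'^{-1}|1\rangle$ vanishes for $y=z$. It changes sign when $y$ and $z$ are exchanged, because inverting an $SU(2)$ matrix negates its off-diagonal entries. Put $\kappa=-\mu'\langle0|u'_0u_1'^{-1}|1\rangle$. By Eq. (8), step 5 multiplies $|y\rangle$ by $\kappa(-1)^yw_{1-y}m_{1-y}$. Combining this with Eq. (19) gives

$$|x\rangle\mapsto\kappa\,m_0m_1\,|x\rangle\big(w_1|0\rangle-(-1)^xw_0|1\rangle\big). \tag{20}$$

The biases now appear only in an overall factor.

For $t=1$, the bracket is $\cos\chi|0\rangle+i(-1)^x\sin\chi|1\rangle$. For $t=0$, it is brought to the same form by applying $-Z\otimes X$. Applying $H$ and then $e^{-i\chi Z}$ to $\mathrm q_d$ turns it into $e^{-ix\alpha/2}|\delta_x\rangle$. A final $R_{\alpha/2}$ on $\mathrm q_i$ yields Eq. (5).

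Summing over $s$ and $t$, the acceptance probability is

$$P=\frac{|\kappa|^2}{8}\sum_{s=0,1}\big|p_s^2-r_s^2\big|^2 . \tag{21}$$

It equals $1/4$ at zero bias and, being analytic, is positive for almost all biases. Appendix A derives Eq. (17).

As an example, Ref. [11] illustrates its obstruction with $(\beta_1,\dots,\beta_5)=(0.06,\,0.09,\,-0.05,\,-0.07,\,0.06)$. These values give $\epsilon<1/8$, for which Eq. (17) guarantees $P>0.15$.

### D. Which-path detection and erasure

For the interferometer state $R_\phi|+\rangle$, the accepted output is $(|0\rangle|\delta_0\rangle+e^{i\phi}|1\rangle|\delta_1\rangle)/\sqrt2$. The ideal predictions of Ref. [11] therefore hold at nonzero bias. With the optimal detector readout,

$$\mathcal V=|\cos(\alpha/2)|,\qquad \mathcal D=|\sin(\alpha/2)|. \tag{22}$$

With the detector read in the computational basis, the measured distinguishability vanishes, and the conditional fringes are

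$$\langle X_0\rangle=\cos\phi,\qquad\langle X_1\rangle=\cos(\phi+\alpha). \tag{23}$$

At $\alpha=\pi$, the same state shows full particlelike or full wavelike statistics, depending on the readout.

The herald does not select on the path or the phase. Each accepted Kraus operator is a multiple of one isometry, so $P$ is independent of the interferometer state. It is also independent of $\alpha$, and the herald is known before the readout bases are chosen. For the same reason, the biases may drift between attempts without affecting the accepted state.

Imperfections outside the model enter linearly. Let $\eta$ be the sum, over one attempt, of half the diamond-norm distances between the actual operations and the modeled ones. Let $\rho$ and $\tilde\rho$ be the modeled and actual accepted states, with traces $P$ and $\tilde P$. The rejected parts differ in trace norm by at least $|P-\tilde P|$, so $\|\rho-\tilde\rho\|_1+|P-\tilde P|\le2\eta$. The triangle inequality then gives

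$$\tfrac12\big\|\rho/P-\tilde\rho/\tilde P\big\|_1\le\eta/P. \tag{24}$$

## IV. Limitations on extreme-case statistics

The constructions rely on an extra qubit, a herald, and the block form of Eq. (2). We now show that each is needed.

The first two arguments use the point

$$\boldsymbol\beta^*=(0,0,0,\sqrt3,0). \tag{25}$$

There $\mathbf h_1=-\mathbf h_0$ and $|\mathbf h_0|=2$, so $u_1=-u_0$ and $G$ is a product of single-qubit gates. Although this point is far from zero bias, analyticity carries its consequences to arbitrarily small biases.

### A. Two qubits are not enough

*Any protocol on $\mathrm q_i$ and $\mathrm q_d$ alone, however long, adaptive or postselected, passes the strong test only on a set of $\boldsymbol\beta\in\mathbb R^5$ of measure zero.*

Fix a record, with output amplitudes $\psi_{xy}(\boldsymbol\beta)$, and consider the real-analytic function

$$f=\langle\psi|\psi\rangle^2-4|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|^2 . \tag{26}$$

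It vanishes exactly when $|\psi\rangle$ is zero or maximally entangled.

Suppose that $|\psi\rangle$ is nonzero and maximally entangled on a set of positive measure. Then $f$ vanishes identically, and $|\psi\rangle$ is nonzero on a dense set. Thus $|\psi\rangle$ is maximally entangled at points arbitrarily close to $\boldsymbol\beta^*$.

On the other hand, just after the last measurement of the record, or at the start if there is none, the two qubits are in a product state. What follows is a fixed finite unitary circuit, which tends to a product unitary as $\boldsymbol\beta\to\boldsymbol\beta^*$. The entanglement of the normalized output therefore tends to zero, a contradiction. A countable union over records completes the proof.

This extends the obstruction of Ref. [11] to all two-qubit protocols, including those that estimate the biases along the way. It also shows that the circuit of section III B uses the fewest possible qubits.

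### B. The cost of removing the herald

Consider a protocol on any number of qubits that always accepts and uses at most $N\ge1$ biased gates. Let $\delta$ be its worst infidelity with a prescribed maximally entangled state, over biases of size at most $\epsilon\le1$.

*For every such protocol,*

$$\delta\ge\tfrac14\,(\epsilon/10)^{9N}. \tag{27}$$

Give all links the bias $(0,0,0,b,0)$. The infidelity is at least $1/2$ at $b=\sqrt3$, and its derivatives in $b$ are limited by the number of gates. It therefore cannot be too small on all of $[0,\epsilon]$. Appendix B makes this quantitative, in the spirit of the polynomial method [24].

Conversely, we can repeat the circuit of section III C until it accepts or the gates run out. For $\epsilon\le1/8$, this gives

$$\delta\le0.85^{\lfloor N/14\rfloor}. \tag{28}$$

For fixed $0<\epsilon\le1/8$, the optimal number of gates is thus $\Theta(\log(1/\delta))$. No finite composite sequence is exact on a range of biases. With unlimited repetition, however, our circuit has zero error and uses at most $14/P$ gates on average.

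### C. Errors that do not conserve the control

Suppose instead that link $j$ implements $(B_j\otimes C_j)\,\mathrm{CNOT}$, where $B_j,C_j\in U(2)$ are unknown but the same at every use.

*Any protocol, with any number of qubits and any herald, passes the strong test in prescribed readout bases only on a set of $(B_j,C_j)$ of Haar measure zero.*

Take the which-path basis of the detector to be the computational one. Passing requires a record whose output is entangled and has $\psi_{01}=0$.

Fix a record that can occur. The amplitude $\psi_{01}$ is a polynomial in the entries of the $B_j$ and $C_j$. If either output qubit has met no two-qubit gate since it was last measured or prepared, the output is a product. Otherwise, we claim that the polynomial is not zero.

To see this, evaluate it on rank-one matrices $B_j=|b_j\rangle\langle b'_j|$ and $C_j=|c_j\rangle\langle c'_j|$. This cuts both wires after every two-qubit gate, and the amplitude becomes a product of three kinds of factors:

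- Each gate gives $\langle b'_jc'_j|\,\mathrm{CNOT}\,|\varphi\varphi'\rangle$. Here each of $\varphi,\varphi'$ is a fixed unit vector, or a fixed unitary applied to some $b_k$ or $c_k$.
- Each wire running from a gate to a measurement, or to the final projection, gives the overlap of a fixed unit vector with some $b_k$ or $c_k$.
- Each wire segment that meets no two-qubit gate gives a constant, which is nonzero because the record can occur.

Every factor is a nonzero polynomial in the independent vectors $b,b',c,c'$, and hence so is the product.

Since $U(2)$ is Zariski dense in the complex $2\times2$ matrices, $\psi_{01}$ does not vanish identically on unitaries. Being analytic, it vanishes only on a set of measure zero. A countable union over records again completes the proof.

The circuits of section III escape this argument because the control is conserved. For a diagonal error $B$, the echo amplitude $\langle-|BXB|+\rangle$ vanishes identically.

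## V. Discussion and conclusions

We have answered the question raised in Ref. [11] within the gate model proposed there. On two qubits, the bias of the cross-resonance gate excludes Bohr's strong complementarity for every protocol, apart from a set of biases of measure zero. With a third qubit and a herald, the same gate yields an exact CZ. With a fourth, 14 gates give the ideal which-path and eraser statistics in about one attempt out of four when the biases are small.

The composite sequences of Ref. [17] need no ancillas or measurements and cover a larger class of errors, but they leave a residual at every finite length. Sections IV B and IV C show that each of these two features, determinism and full generality, forces such a residual. Our circuits give up both and remove the error completely.

We have performed no experiments or simulations. The exact statements assume ideal single-qubit gates and measurements, and no interaction between idle qubits. On present hardware, decoherence and the eight mid-circuit measurements of section III C will contribute to $\eta$ in Eq. (24), and may outweigh the bias that is removed. The data of Ref. [11] also show small effects beyond Eq. (3), which the authors suggest may include crosstalk onto the control. Section IV C shows that sufficiently general errors of that kind cannot be removed exactly.

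It remains open whether three qubits admit a short exact circuit with a large acceptance probability.

## Appendix A: The acceptance probability

The vector $v_yu_x|0\rangle$ is within $2\epsilon$ of its bias-free value, which is $|x\oplus y\rangle$ up to a phase. Hence $|k_{xy}|\le2\epsilon$ for $s\ne x\oplus y$, and $|k_{xy}|^2\ge1-4\epsilon^2$ for $s=x\oplus y$.

For each $s$, one of $|p_s|$ and $|r_s|$ is therefore at least $1-4\epsilon^2$, and the other is at most $4\epsilon^2$. This gives

$$|p_s^2-r_s^2|\ge(1-4\epsilon^2)^2-16\epsilon^4=1-8\epsilon^2. \tag{A1}$$

Next, $u'_0u_1'^{-1}$ is within $2\epsilon$ of $iY$. Its diagonal entries are at most $2\epsilon$ in modulus, so $|\langle0|u'_0u_1'^{-1}|1\rangle|^2\ge1-4\epsilon^2$.

Finally, let $J=(u'_0u'_1+u'_1u'_0)/2$. The bias-free blocks anticommute, so $\|J\|\le2\epsilon$. From $Q'^\dagger Q'+J^\dagger J=\mathbb 1$ and $Q'^\dagger Q'=\mu'\mathbb 1$, we get $\mu'\ge1-4\epsilon^2$.

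Thus $|\kappa|^2\ge(1-4\epsilon^2)^3$. Inserting this and Eq. (A1) into Eq. (21) gives Eq. (17).

## Appendix B: The lower bound without a herald

Let $F(b)$ be the infidelity when all links have bias $(0,0,0,b,0)$. For $0\le b\le\epsilon$, the size of this bias is at most $\pi b/4\le\epsilon$, so $0\le F(b)\le\delta$. At $b=\sqrt3$ the output is separable, so $F(\sqrt3)\ge1/2$.

Keep the measurement outcomes in quantum registers. The protocol then consists of $b$-independent isometries and $N$ unitaries $e^{-i(H_j+bV_j)}$, with $H_j,V_j$ Hermitian and $\|V_j\|\le\pi/4$. Adaptive choices of link, or of doing nothing, are controls on those registers and do not change this bound.

By the Dyson series, the $n$th derivative of each such unitary has norm at most $(\pi/4)^n$. The function $F$ is the expectation of a projector and contains $2N$ of these factors. The Leibniz rule gives

$$|F^{(n)}(b)|\le(\pi N/2)^n . \tag{B1}$$

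Take $n=9N$, and let $I(b)$ be the polynomial that interpolates $F$ at $n$ equally spaced points of $[0,\epsilon]$, with spacing $h=\epsilon/(n-1)$. Every node is within $\sqrt3$ of $b=\sqrt3$. Using $n!\ge(n/e)^n$, the interpolation remainder obeys

$$|F(\sqrt3)-I(\sqrt3)|\le\frac{(\sqrt3\,\pi N/2)^n}{n!}\le\Big(\frac{\sqrt3\,\pi e}{18}\Big)^{9N}<0.83^{\,9}<\frac14 . \tag{B2}$$

Therefore $|I(\sqrt3)|\ge1/4$. On the other hand, Lagrange's formula gives

$$|I(\sqrt3)|\le\delta\sum_{j=0}^{n-1}\frac{(\sqrt3/h)^{n-1}}{j!\,(n-1-j)!}=\delta\,\frac{(2\sqrt3/h)^{n-1}}{(n-1)!}\le\delta\Big(\frac{2\sqrt3\,e}{\epsilon}\Big)^{n-1}. \tag{B3}$$

Since $2\sqrt3\,e<10$, Eq. (27) follows.

## Appendix C: An exact gate that rarely fails

Suppose that the processor is connected and large enough, and that each control qubit has a spare target reserved as its memory. Section III B then supplies an exact heralded CZ on every other link.

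*For every $\gamma>0$, there is a protocol that applies an exact CZ with probability above $1-\gamma$, for all sufficiently small biases. It is preceded by a repeat-until-success stage that does not involve the data.*

We use a probabilistic programmable gate [25,26], whose program is prepared by the biased gates themselves. The biases must stay fixed from this preparation until the program is used.

Take two data qubits and four program qubits that together form a connected set. Let $\Sigma_0=\mathbb 1,\Sigma_1,\dots,\Sigma_{15}$ be the two-qubit Pauli operators. Choose a unit vector $|\omega\rangle$ with positive entries and $\omega_0^2>1-\gamma$.

Consider the circuit that applies CZ to the data, then $\sum_j|j\rangle\langle j|\otimes\Sigma_j$, and then projects the program onto $|\omega\rangle$. Compile it into bias-free gates, and run it with the biased ones. The accepted Kraus operator is $T(\Phi)$, where $\Phi$ is the program state and $T$ is a linear map between 16-dimensional spaces.

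At zero bias, $T(|j\rangle)=\omega_j\Sigma_j\,\mathrm{CZ}$. Hence $T$ is invertible for small biases. The normalized program $\Phi\propto T^{-1}(\mathrm{CZ})$ gives exactly CZ, with probability $\|T^{-1}(\mathrm{CZ})\|^{-2}$. This probability is continuous in the biases and equals $\omega_0^2$ at zero bias.

It remains to prepare $\Phi$ without knowing the biases. It is proportional to $\operatorname{adj}(T)(\mathrm{CZ})$. The components of this vector are polynomials in the gate entries, all homogeneous of a common degree in the entries of each link. The vector is therefore a fixed linear image of a tensor product of Choi states of the biased gates.

Each Choi state is made by applying the gate to halves of two exact Bell pairs, and is moved aside with exact swaps. After rescaling, the fixed linear map is a block of a unitary, so it can be implemented with exact gates and postselection. The whole preparation succeeds with positive probability, and is repeated until it does, before the data are loaded.

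## References

[1] N. Bohr, Nature **121**, 580 (1928).

[2] W. K. Wootters and W. H. Zurek, Phys. Rev. D **19**, 473 (1979).

[3] G. Jaeger, A. Shimony, and L. Vaidman, Phys. Rev. A **51**, 54 (1995).

[4] B.-G. Englert, Phys. Rev. Lett. **77**, 2154 (1996).

[5] M. O. Scully, B.-G. Englert, and H. Walther, Nature **351**, 111 (1991).

[6] M. Amico and C. Dittel, Phys. Rev. A **102**, 032605 (2020).

[7] N. Schwaller, M.-A. Dupertuis, and C. Javerzac-Galy, Phys. Rev. A **103**, 022409 (2021).

[8] B.-H. Chen, D.-W. Chiou, and H.-C. Hsu, arXiv:2409.08053.

[9] C. Álvarez Álvarez and M. Mussa Juane, arXiv:2601.18366.

[10] S. Wang, Z. Yan, C. Gneiting, R. Li, F. Nori, and Y. Nakamura, arXiv:2604.19115.

[11] P. M. Q. Cruz and J. Fernández-Rossier, *Testing complementarity on a transmon quantum processor*, arXiv:2105.07832.

[12] N. Sundaresan *et al.*, PRX Quantum **1**, 020318 (2020).

[13] M. J. Bremner *et al.*, Phys. Rev. Lett. **89**, 247902 (2002).

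[14] J. Zhang, J. Vala, S. Sastry, and K. B. Whaley, Phys. Rev. Lett. **91**, 027903 (2003).

[15] A. Kakkar *et al.*, arXiv:2511.21831.

[16] J. A. Jones, Phys. Rev. A **67**, 012317 (2003).

[17] F. A. Calderon-Vargas and J. P. Kestner, Phys. Rev. Lett. **118**, 150502 (2017).

[18] H. G. Tonchev, P. Chernev, A. A. Rangelov, and N. V. Vitanov, arXiv:2612.18435.

[19] W. C. Campbell, *Certified quantum gates*, arXiv:2008.07493.

[20] Y. Sun, arXiv:2501.14220.

[21] S. D. Barrett and P. Kok, Phys. Rev. A **71**, 060310(R) (2005).

[22] E. T. Campbell and S. C. Benjamin, *Measurement based entanglement under conditions of extreme photon loss*, arXiv:0710.4352.

[23] D. Trillo, B. Dive, and M. Navascués, *A universal quantum rewinding protocol with an arbitrarily high probability of success*, arXiv:2205.01131.

[24] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM **48**, 778 (2001).

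[25] M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. **79**, 321 (1997).

[26] M. Hillery, V. Bužek, and M. Ziman, Phys. Rev. A **65**, 022301 (2002).
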